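\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical NLS on the torus by local mass]
{Periodic nonlinear Schr\"odinger equation in critical Sobolev spaces: a proof by local mass estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Wang's theorem that the Schr\"odinger equation on $\T^n$ with nonlinearity $\pm|u|^{2k}u$ is locally well-posed in the critical Sobolev space, and globally well-posed for small $H^1$ data in the energy critical and subcritical cases. The proof rests on an estimate for the mass of a free wave on small spatial cubes. It uses Bourgain's linear Strichartz estimate at one exponent and the Christ--Kiselev lemma. It needs no $U^p$, $V^p$ or $X^{s,b}$ spaces, no decoupling, and no case analysis of frequency interactions.
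\end{abstract}
\maketitle

\section{Introduction and main result}\label{intro}

\noindent
Let $n,k\ge1$ be integers, $\mu=\pm1$ and $\T^n=\R^n/(2\pi\Z)^n$. We consider the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
iu_t+\Delta u=\mu|u|^{2k}u,\\
u(0,x)=\phi(x),
\end{cases}
\qquad (t,x)\in\R\times\T^n .
\end{equation}
Complex conjugation turns this into the form $iu_t-\Delta u=\pm|u|^{2k}u$ used in \cite{W}. The Euclidean scaling singles out the Sobolev index
\[
s_c=s_{n,k}=\frac n2-\frac1k ,
\]
and on $\R^n$ the local theory at this regularity is due to Cazenave and Weissler \cite{CW}.

On the torus the Strichartz estimates lose derivatives. Bourgain \cite{B} proved them with the loss dictated by scaling, and deduced local well-posedness for $s>s_c$ in a range of $(n,k)$. The endpoint was first reached in the following case.

\begin{theorem}[Herr, Tataru and Tzvetkov \cite{HTT}]
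For $n=3$ and $k=2$, the problem \eqref{nls} is locally well-posed in $H^s(\T^3)$ for $s\ge1$, and globally well-posed for small data in $H^1(\T^3)$.
\end{theorem}

Wang \cite{W} extended this to the range
\begin{equation}\label{range}
n=1,\ k\ge3;\qquad n=2,3,4,\ k\ge2;\qquad n\ge5,\ k\ge1,
\end{equation}
in which $s_c>0$. Our purpose is to give a simpler proof of Wang's theorem. The space $X^s(I)\subset C(I;H^s)$ in the statement is defined in Section~\ref{pre}.

\begin{theorem}[Main result]\label{main}
Assume \eqref{range} and let $s\ge s_c$.
\begin{itemize}
\item[(i)] For every $\phi_0\in H^s(\T^n)$ there are $T,\rho>0$ such that \eqref{nls} has a solution $u\in X^s([-T,T])$ whenever $\|\phi-\phi_0\|_{H^s}\le\rho$. The solution is unique in $X^{s_c}([-T,T])$, and the map $\phi\mapsto u$ is Lipschitz from this ball to $X^s([-T,T])$. If $s>s_c$, then $T$ can be chosen to depend on $\phi_0$ only through $\|\phi_0\|_{H^s}$.
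\item[(ii)] If $s_c\le1$, there is $\eps>0$ such that for $\|\phi\|_{H^1}\le\eps$ the solution is global and $\sup_t\|u(t)\|_{H^1}\ls\|\phi\|_{H^1}$. On this ball, $\phi\mapsto u$ is Lipschitz into $X^1(I)$ for every compact interval $I$.
\end{itemize}
\end{theorem}

\begin{remark}
The proofs in \cite{HTT,W} cut frequency space into cubes and then into strips, and use orthogonality in time to obtain a multilinear estimate with a gain. This estimate is transferred to the atomic spaces of \cite{HHK,HTT} by interpolation, and then summed over the frequencies of all the factors. Killip and Vi\c{s}an \cite{KV} simplified the argument for the energy critical equations on $\T^3$ and $\T^4$. They showed that the strips are unnecessary, using the atomic spaces and the Strichartz estimates that follow from decoupling \cite{BD}. Lee \cite{L} and Kwak and Kwon \cite{KK} treated non-algebraic powers. The resolution space of \cite{KK} involves Besov regularity in time, and its Duhamel estimate passes through the atomic spaces.
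\end{remark}

\begin{remark}
We work in physical space instead. If $\Q_R$ is a partition of $\T^n$ into cubes of side $\pi/R$, then for some $p<2k+2$,
\begin{equation}\label{mass0}
\int_0^1\sum_{Q\in\Q_R}\Big(\int_Q|e^{it\Delta}f|^2\,dx\Big)^{p/2}dt\ls R^{-2}\|f\|_{L^2}^p .
\end{equation}
There is no frequency cutoff and no loss of derivatives here, and the left side depends only on the modulus of the wave. We take \eqref{mass0} as the definition of our norm. The argument used to prove the Sobolev embedding then gives a weighted estimate, which for free waves reads
\begin{equation}\label{weight0}
\int_0^1\!\int_{\T^n}|e^{it\Delta}\phi|^{2k}\,|e^{it\Delta}f|^2\,dx\,dt\ls\|\phi\|_{H^{s_c}}^{2k}\|f\|_{L^2}^2 .
\end{equation}
After this the nonlinearity can be estimated pointwise, in the same way for all $n$ and $k$. Apart from textbook inequalities, we quote only Lemmas~\ref{bourgain} and~\ref{CK} below. The first is the linear estimate of 1993 from which \cite{HTT,W} also start.
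\end{remark}

\begin{remark}
Several ideas are borrowed. Applying the Strichartz estimate on translated frequency cubes goes back to \cite{B} and is central in \cite{HTT,KV}. The closest precedent for our norm is that of \cite{KK}, which contains a supremum over scales of square sums over frequency cubes; $|u|^{2k}$ is also treated there as a potential. The norms in \eqref{mass0} are of Wiener amalgam type. For Strichartz estimates on $\R^n$ in amalgam and in weighted $L^2$ spaces see, for example, \cite{CN,KS}. The summation in Theorem~\ref{weighted} combines Hedberg's trick \cite{H} with a frequency envelope (see \cite{T}). The telescoping in Proposition~\ref{nonlinear} is Bony's \cite{Bo}, used for this equation in \cite{L,KK}. Handling large data through a weaker norm is standard; compare \cite{IP}. What we believe to be new is the use of \eqref{mass0} and \eqref{weight0} in place of the multilinear and atomic theory.
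\end{remark}

Section~\ref{pre} contains the two quoted lemmas and the function spaces. The estimates \eqref{mass0} and \eqref{weight0} are proved in Section~\ref{str}. Section~\ref{non} contains the nonlinear estimate and the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{pre}

\noindent
We give $\T^n$ total measure one. The letters $K,M,N,R$ denote numbers in $\{1,2,4,\dots\}$. For $A\subset\R^n$, let $P_A$ be the orthogonal projection onto the frequencies in $A\cap\Z^n$. Put
\[
P_{\le N}=P_{[-N,N]^n},\qquad P_N=P_{\le N}-P_{\le N/2},\qquad P_{>N}=1-P_{\le N},
\]
with $P_{\le1/2}=0$, and $\|f\|_{H^s}^2=\sum_NN^{2s}\|P_Nf\|_{L^2}^2$. Unless stated otherwise, $I=[0,T]$ with $0<T\le1$, and $\iint$ is the integral over $I\times\T^n$. Implicit constants may depend on $n,k,s$ and the exponent $p$ fixed below, but not on $T$. For $F\in L^1(I\times\T^n)$ we define, one Fourier coefficient at a time,
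\[
\I F(t)=\int_0^te^{i(t-\tau)\Delta}F(\tau)\,d\tau .
\]

\begin{lemma}[Bourgain \cite{B}]\label{bourgain}
Let $p>6$ if $n=1$, $p>4$ if $n=2,3$, and $p>2(n+4)/n$ if $n\ge4$. Then for all $N$ and all $a\in\Z^n$,
\begin{equation}\label{strich}
\|e^{it\Delta}P_{a+[-N,N]^n}f\|_{L^p([0,1]\times\T^n)}\ls N^{\frac n2-\frac{n+2}p}\|f\|_{L^2}.
\end{equation}
\end{lemma}

The general case reduces to $a=0$ by the Galilean identity
\[
e^{it\Delta}(e^{ia\cdot x}f)(x)=e^{ia\cdot x-it|a|^2}(e^{it\Delta}f)(x-2ta).
\]
Under \eqref{range}, the number $2k+2$ is strictly larger than the threshold in Lemma~\ref{bourgain}. We may therefore fix, once and for all, an exponent $p$ such that
\begin{equation}\label{p}
2<p<2k+2\quad\text{and \eqref{strich} holds.}
\end{equation}

\begin{lemma}[Christ and Kiselev \cite{CK}; see {\cite[Lemma 2.4]{T}}]\label{CK}
Let $B_1,B_2$ be Banach spaces, let $1\le r_1<r_2\le\infty$, and let $\mathcal K(t,\tau):B_1\to B_2$ be bounded operators depending norm-continuously on $(t,\tau)\in I^2$. Suppose that $G\mapsto\int_I\mathcal K(t,\tau)G(\tau)\,d\tau$ has norm $A$ from $L^{r_1}(I;B_1)$ to $L^{r_2}(I;B_2)$. Then the operator obtained by integrating only over $\tau<t$, or only over $\tau>t$, has norm at most $C(r_1,r_2)A$.
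\end{lemma}

\subsection*{The function spaces}
Let $\Q_R$ be the standard partition of $\T^n$ into $(2R)^n$ cubes of side $\pi/R$, and let $E_R$ be $L^2(\T^n)$ with the norm
\[
\|f\|_{E_R}=\Big(\sum_{Q\in\Q_R}\|f\|_{L^2(Q)}^p\Big)^{1/p}.
\]
For $s>0$ define
\begin{align*}
\|g\|_S&=\|g\|_{L^\infty(I;L^2)}+\sup_RR^{2/p}\|g\|_{L^p(I;E_R)},\\
\|u\|_{X^s}&=\Big(\sum_NN^{2s}\|P_Nu\|_S^2\Big)^{1/2}.
\end{align*}
The space $X^s(I)$ consists of the $u\in C(I;L^2)$ with finite norm. It is a Banach space, it embeds in $C(I;H^s)$, and $\|P_{>N}u\|_{X^s}\to0$ as $N\to\infty$ for each of its elements. The same definitions apply on any compact interval. The norms decrease under restriction, and are subadditive when adjacent intervals are joined.

We also use two auxiliary norms. With $u^\sharp=\sum_N|P_Nu|$, put
\[
\|F\|_{S'}=\sup_{\|g\|_S\le1}\iint|F|\,|g|,\qquad
\|u\|_Z=\sup_{\|g\|_S\le1}\Big(\iint(u^\sharp)^{2k}|g|^2\Big)^{\frac1{2k}} .
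\]

The next lemma is a local form of Bernstein's inequality, of Plancherel--P\'olya type.

\begin{lemma}\label{bernstein}
If $f=P_{\le N}f$, then $\|f\|_{L^\infty}\ls N^{n/2}\|f\|_{L^2}$ and
\[
\Big(\sum_{Q\in\Q_N}\|f\|_{L^\infty(Q)}^p\Big)^{1/p}\ls N^{n/2}\|f\|_{E_N}.
\]
\end{lemma}

\begin{proof}
The first bound is Cauchy--Schwarz in the Fourier series. For the second, take $\psi\in C_c^\infty(\R^n)$ equal to $1$ on $[-1,1]^n$, and let $\Psi(x)=\sum_\xi\psi(\xi/N)e^{i\xi\cdot x}$. Then $f=\Psi*f$, and Poisson summation gives $|\Psi(x)|\ls N^n(1+N\dist(x,0))^{-n-1}$. By Cauchy--Schwarz on each cube,
\[
\|f\|_{L^\infty(Q)}\ls N^{n/2}\sum_{Q'\in\Q_N}\big(1+N\dist(Q,Q')\big)^{-n-1}\|f\|_{L^2(Q')}.
\]
The matrix in this sum has uniformly bounded row and column sums, so it is bounded on $\ell^p$.
\end{proof}

\section{Strichartz estimates}\label{str}

\noindent
We begin with the local mass estimate \eqref{mass0}.

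\begin{lemma}\label{free}
We have $\|e^{it\Delta}f\|_S\ls\|f\|_{L^2}$. Consequently $\|e^{it\Delta}\phi\|_{X^s}\le C_0\|\phi\|_{H^s}$ for a constant $C_0$.
\end{lemma}

\begin{proof}
Fix $R$. Let $B=\{0,\dots,R-1\}^n$ and $D(y)=\sum_{\xi\in B}e^{i\xi\cdot y}$. If $|y_j|\le\pi/R$ for all $j$, then
\[
|D(y)|=\prod_{j=1}^n\Big|\frac{\sin(Ry_j/2)}{\sin(y_j/2)}\Big|\ge\Big(\frac{2R}\pi\Big)^n .
\]
For $g\in L^2(\T^n)$ and $a\in\Z^n$ we have $P_{a+B}g(x)=\int e^{ia\cdot y}D(y)g(x-y)\,dy$. Parseval's identity in $y$ therefore gives, for $x\in Q\in\Q_R$,
\[
\sum_{a\in\Z^n}|P_{a+B}g(x)|^2=\int_{\T^n}|D(y)|^2|g(x-y)|^2\,dy\gtrsim R^{2n}\|g\|_{L^2(Q)}^2 .
\]
Apply this to $g=e^{it\Delta}f$ and take the $L^{p/2}(I\times\T^n)$ norm of both sides. Each cube has measure $(2R)^{-n}$, so the triangle inequality and \eqref{strich} yield
\begin{align*}
R^{2n-\frac{2n}p}\|e^{it\Delta}f\|_{L^p(I;E_R)}^2
&\ls\sum_a\|e^{it\Delta}P_{a+B}f\|_{L^p(I\times\T^n)}^2\\
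&\ls R^{n-\frac{2(n+2)}p}\sum_a\|P_{a+B}f\|_{L^2}^2 .
\end{align*}
Each frequency lies in exactly $R^n$ of the sets $a+B$, so the last sum equals $R^n\|f\|_{L^2}^2$. Hence $\|e^{it\Delta}f\|_{L^p(I;E_R)}\ls R^{-2/p}\|f\|_{L^2}$.
\end{proof}

Taking $f=1$ shows that $\|1\|_S\ls1$, and hence $\|F\|_{L^1(I\times\T^n)}\ls\|F\|_{S'}$. The inhomogeneous estimate follows by the usual $TT^*$ argument.

\begin{lemma}\label{duhamel}
Uniformly in $K$, we have $\|P_K\I F\|_S\ls\|F\|_{S'}$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the family consisting of $L^\infty(I;L^2)$ and the spaces $L^p(I;E_R)$, the latter normed by $R^{2/p}\|\cdot\|_{L^p(I;E_R)}$. Thus $\|g\|_S\approx\sup_{Y\in\mathcal Y}\|g\|_Y$. Each $Y$ is a mixed Lebesgue space. Let $Y'$ be the space with the conjugate exponents and the reciprocal weight.

By Lemma~\ref{free}, the map $Wf=e^{it\Delta}f$ is bounded from $L^2$ to $Y$, uniformly in $Y\in\mathcal Y$. Therefore
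\[
WP_KW^*G(t)=\int_Ie^{i(t-\tau)\Delta}P_KG(\tau)\,d\tau
\]
is bounded from $Y'$ to $\widetilde Y$, uniformly in $K$ and $Y,\widetilde Y\in\mathcal Y$. The time exponent of $Y'$ is less than $2$ and that of $\widetilde Y$ is greater than $2$. The kernel is norm-continuous because $P_K$ has finite rank. We apply Lemma~\ref{CK} and take the supremum over $\widetilde Y$. This shows that
\[
g(t)=\int_t^Te^{i(t-\tau)\Delta}P_KG(\tau)\,d\tau\qquad\text{satisfies}\qquad\|g\|_S\ls\|G\|_{Y'} .
\]
By Fubini's theorem,
\[
\Big|\iint(P_K\I F)\,\overline G\Big|=\Big|\iint F\,\overline g\Big|\ls\|F\|_{S'}\|G\|_{Y'} .
\]
Now take the supremum over $\|G\|_{Y'}\le1$ and over $Y$.
\end{proof}

We come to the key estimate, which contains \eqref{weight0}.

\begin{theorem}[Weighted Strichartz estimate]\label{weighted}
For $u\in X^{s_c}(I)$ we have $\|u\|_Z\ls\|u\|_{X^{s_c}}$. That is,
\[
\iint(u^\sharp)^{2k}|g|^2\ls\|u\|_{X^{s_c}}^{2k}\|g\|_S^2 .
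\]
\end{theorem}

\begin{proof}
Let $\|g\|_S\le1$, $u_N=P_Nu$ and $q=p-2$. By \eqref{p} we have $0<q<2k$. Put
\[
c_N=\sum_{M\le N}\Big(\frac MN\Big)^{\frac1{2k}}M^{s_c}\|u_M\|_S,\qquad b_N=N^{\frac1k}c_N .
\]
Young's inequality gives $\|c_N\|_{\ell^2}\ls\|u\|_{X^{s_c}}$. Since $s_c+\frac1k=\frac n2$, we also have
\begin{equation}\label{env}
N^{n/2}\|u_N\|_S\le b_N,\qquad b_{2N}\ge2^{\frac1{2k}}b_N .
\end{equation}
In particular $|u_N|\ls b_N$ pointwise, by Lemma~\ref{bernstein}.

First consider a single frequency. We use H\"older's inequality in $(t,Q)$ with $\frac qp+\frac2p=1$, then Lemma~\ref{bernstein}, then the definition of $S$ with $R=N$:
\begin{equation}\label{one}
\begin{split}
\iint|u_N|^q|g|^2
&\le\int_I\sum_{Q\in\Q_N}\|u_N(t)\|_{L^\infty(Q)}^q\|g(t)\|_{L^2(Q)}^2\,dt\\
&\ls\big(N^{n/2}\|u_N\|_{L^p(I;E_N)}\big)^q\,\|g\|_{L^p(I;E_N)}^2\\
&\le\big(N^{-2/p}b_N\big)^qN^{-4/p}=N^{-2}b_N^q .
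\end{split}
\end{equation}

To sum over frequencies we claim that, at every point $(t,x)$,
\begin{equation}\label{hedberg}
(u^\sharp)^{2k}\ls\sum_Nb_N^{2k-q}|u_N|^q .
\end{equation}
Denote the right side by $\Lambda^{2k}$. If $\Lambda=0$ then every $u_N$ vanishes at this point, so we may assume $0<\Lambda<\infty$. When $b_N\le\Lambda$ we use $|u_N|\ls b_N$. When $b_N>\Lambda$ we use $b_N^{2k-q}|u_N|^q\le\Lambda^{2k}$. This gives
\[
u^\sharp\ls\sum_{b_N\le\Lambda}b_N+\sum_{b_N>\Lambda}\Lambda\Big(\frac\Lambda{b_N}\Big)^{\frac{2k-q}q}\ls\Lambda,
\]
because $q<2k$ and $b_N$ grows geometrically by \eqref{env}. This proves \eqref{hedberg}.

Finally, multiply \eqref{hedberg} by $|g|^2$, integrate, and use \eqref{one}. Since $2k\ge2$,
\[
\iint(u^\sharp)^{2k}|g|^2\ls\sum_NN^{-2}b_N^{2k}=\sum_Nc_N^{2k}\le\|c_N\|_{\ell^2}^{2k}\ls\|u\|_{X^{s_c}}^{2k}.\qedhere
\]
\end{proof}

The $Z$ norm becomes small on short intervals, which is what large data require.

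\begin{coro}\label{small}
For $u\in X^{s_c}(I)$ and every $N$,
\[
\|u\|_Z\ls T^{\frac1{2k}}N^{\frac n2}\|u\|_{L^\infty(I;L^2)}+\|P_{>N}u\|_{X^{s_c}} .
\]
\end{coro}

\begin{proof}
Apply Theorem~\ref{weighted} to $P_{>N}u$. For the remaining part, use $(P_{\le N}u)^\sharp\ls N^{n/2}\|u\|_{L^\infty(I;L^2)}$ and $\iint|g|^2\le T\|g\|_S^2$.
\end{proof}

\section{Nonlinear estimates and the main results}\label{non}

\noindent
Below, $\widetilde u_j$ stands for either $u_j$ or $\overline{u_j}$.

\begin{prop}\label{nonlinear}
Let $s\ge s_c$ and $u_1,\dots,u_{2k+1}\in X^s(I)$. Then $F=\prod_j\widetilde u_j$ is integrable on $I\times\T^n$, $\I F\in X^s(I)$, and
\[
\|\I F\|_{X^s}\ls\sum_{j=1}^{2k+1}\|u_j\|_{X^s}\prod_{l\ne j}\|u_l\|_Z .
\]
\end{prop}

\begin{proof}
Since $s>0$, each series $\sum_NP_Nu_j$ converges absolutely almost everywhere. Hence $F=\sum_NF_N$ almost everywhere, where
\[
F_N=\prod_jP_{\le N}\widetilde u_j-\prod_jP_{\le N/2}\widetilde u_j .
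\]
Changing one factor at a time, we see that
\[
|F_N|\le\sum_j|P_Nu_j|\prod_{l\ne j}u_l^\sharp .
\]
For $w,g\in S$, the inequalities of H\"older and Cauchy--Schwarz give
\[
\iint|w||g|\prod_{l\ne j}u_l^\sharp
\le\prod_{l\ne j}\Big(\iint(u_l^\sharp)^{2k}|w||g|\Big)^{\frac1{2k}}
\le\|w\|_S\|g\|_S\prod_{l\ne j}\|u_l\|_Z .
\]
Taking $w=P_Nu_j$, we obtain
\[
\|F_N\|_{S'}\le\alpha_N:=\sum_j\|P_Nu_j\|_S\prod_{l\ne j}\|u_l\|_Z .
\]
The $Z$ norms are finite by Theorem~\ref{weighted}. So $\sum_N\alpha_N<\infty$, and $\sum_NF_N$ converges in $L^1(I\times\T^n)$.

The frequencies of $F_N$ satisfy $|\xi|_\infty\le(2k+1)N$, so $P_KF_N=0$ unless $N>K/(4k+2)$. By Lemma~\ref{duhamel},
\[
K^s\|P_K\I F\|_S\ls\sum_{N>K/(4k+2)}\Big(\frac KN\Big)^sN^s\alpha_N .
\]
Since $s>0$, Young's inequality bounds the $\ell^2_K$ norm of the right side by a multiple of $\|N^s\alpha_N\|_{\ell^2}$. This gives the stated estimate. Each $P_K\I F$ is continuous in time, so $\I F\in X^s(I)$.
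\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the symmetry $u(t)\mapsto\overline{u(-t)}$ it suffices to consider positive times. A solution is a fixed point of
\[
\Phi(u)=e^{it\Delta}\phi+\mathcal N(u),\qquad\mathcal N(u)=-i\mu\,\I(|u|^{2k}u).
\]
Proposition~\ref{nonlinear} and the bound $\|\cdot\|_Z\ls\|\cdot\|_{X^s}$ give, for $s\ge s_c$,
\begin{equation}\label{tame}
\|\mathcal N(u)\|_{X^s}+\|\mathcal N(u)\|_Z\ls\|u\|_Z^{2k}\|u\|_{X^s}.
\end{equation}
The difference $|u|^{2k}u-|v|^{2k}v$ is a sum of $2k+1$ products, each having $u-v$ or its conjugate as a factor. So we also have
\begin{multline}\label{diff}
\|\mathcal N(u)-\mathcal N(v)\|_{X^s}\\
\ls(\|u\|_Z+\|v\|_Z)^{2k-1}(\|u\|_{X^s}+\|v\|_{X^s})\|u-v\|_{X^s}.
\end{multline}

\emph{Existence and Lipschitz dependence.} Suppose that
\begin{equation}\label{data}
\|\phi\|_{H^s}\le A,\qquad\|e^{it\Delta}\phi\|_Z\le\eta,
\end{equation}
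and consider the closed set
\[
\mathcal B=\{u\in X^s(I):\ \|u\|_{X^s}\le2C_0A,\ \|u\|_Z\le2\eta\}.
\]
On $\mathcal B$, the right side of \eqref{tame} is $O(\eta^{2k}A)$, and the coefficient of $\|u-v\|_{X^s}$ in \eqref{diff} is $O(\eta^{2k-1}A)$. Since $2k-1\ge1$, there is $\eta_0(A,s)>0$ such that for $\eta\le\eta_0$ the map $\Phi$ sends $\mathcal B$ to itself and has Lipschitz constant at most $\frac12$ there. This produces a solution. If $\phi,\phi'$ both satisfy \eqref{data}, the corresponding solutions obey
\begin{equation}\label{lip}
\|u-u'\|_{X^s}\le2C_0\|\phi-\phi'\|_{H^s}.
\end{equation}

Given $\phi_0$, let $A=\|\phi_0\|_{H^s}+1$ and $\eta=\eta_0(A,s)$. If $\|\phi-\phi_0\|_{H^s}\le\rho\le1$, then Corollary~\ref{small} and Lemma~\ref{free} give
\[
\|e^{it\Delta}\phi\|_Z\ls T^{\frac1{2k}}N^{\frac n2}A+\|P_{>N}\phi_0\|_{H^{s_c}}+\rho .
\]
Choosing $N$ large, and then $\rho$ and $T$ small, we obtain \eqref{data}. If $s>s_c$, the middle term is at most $N^{s_c-s}A$, so these choices can be made in terms of $A$ alone.

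\emph{Uniqueness.} Let $u,v\in X^{s_c}(I)$ be solutions with the same data, and let $[0,t_0]$ be the largest initial interval on which they agree. Suppose $t_0<T$. On $J=[t_0,t_0+\delta]$ both solve the integral equation with data $u(t_0)$ at time $t_0$. Their $X^{s_c}(J)$ norms are bounded by their $X^{s_c}(I)$ norms. By Corollary~\ref{small}, their $Z(J)$ norms tend to zero as $\delta\to0$. For small $\delta$, \eqref{diff} then gives $\|u-v\|_{X^{s_c}(J)}\le\frac12\|u-v\|_{X^{s_c}(J)}$. So $u=v$ on $J$, a contradiction. This proves (i).

\emph{Global solutions.} Let $s_c\le1$. Then $H^1\subset L^{2k+2}$, so the sum of mass and energy,
\[
\mathcal E(f)=\int_{\T^n}\Big(\frac12|f|^2+\frac12|\nabla f|^2+\frac\mu{2k+2}|f|^{2k+2}\Big)dx,
\]
is continuous on $H^1$. Moreover, for either sign $\mu$ there is $\eps_1>0$ such that $\mathcal E(f)\approx\|f\|_{H^1}^2$ when $\|f\|_{H^1}\le\eps_1$.

Take $s=A=T=1$. For any $\eta\le\eta_0(1,1)$, Lemma~\ref{free} and Theorem~\ref{weighted} provide $\eps_0>0$ such that \eqref{data} holds whenever $\|\phi\|_{H^1}\le\eps_0$. We may assume $2C_0\eps_0\le\eps_1$. For such data the solution exists on $[0,1]$, and $\|u(t)\|_{H^1}\le\eps_1$ there, by \eqref{lip} with $\phi'=0$.

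We check that $\mathcal E$ is conserved. Let $m=n+2$, and suppose first that also $\phi\in H^m$. The iterates $u^{(0)}=e^{it\Delta}\phi$, $u^{(j+1)}=\Phi(u^{(j)})$ lie in $\mathcal B$. By \eqref{tame} with $s=m$,
\[
\|u^{(j+1)}\|_{X^m}\le C_0\|\phi\|_{H^m}+C\eta^{2k}\|u^{(j)}\|_{X^m}.
\]
We fix $\eta$ so that $C\eta^{2k}\le\frac12$. The iterates are then bounded in $X^m$, and $u\in X^m$ by Fatou's lemma. Since $H^m$ is an algebra, $u\in C(I;H^m)\cap C^1(I;H^{m-2})$, and differentiation shows that $\mathcal E(u(t))$ is constant. For general $\phi$ we approximate by $P_{\le N}\phi$ and use \eqref{lip}.

Now let $\|\phi\|_{H^1}\le\eps\ll\eps_0$. Suppose the solution exists and conserves $\mathcal E$ on $[0,j]$, and that $\|u(j)\|_{H^1}\le\eps_0$. Then it extends to $[j,j+1]$, and on that interval
\[
\|u(t)\|_{H^1}^2\approx\mathcal E(u(t))=\mathcal E(\phi)\approx\|\phi\|_{H^1}^2 .
\]
In particular $\|u(j+1)\|_{H^1}\le\eps_0$. By induction on $j$ the solution is global. Applying \eqref{lip} on successive unit intervals gives the Lipschitz dependence. This proves (ii).
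\end{proof}

The proof is now complete. We add two remarks on its scope.

\begin{remark}
The solutions above are the same as those of \cite{HTT,W}. Write $X^s_{\rm at}\subset Y^s_{\rm at}$ for the atomic spaces used there. Applying Lemma~\ref{free} to each step of an atom gives $U^p_\Delta L^2\subset S$, and $Y^0_{\rm at}\subset V^2_\Delta L^2\subset U^p_\Delta L^2$ by \cite{HHK,HTT}. Hence $Y^s_{\rm at}\cap C(I;H^s)\subset X^s$, so our uniqueness class contains theirs. Conversely, the duality estimate of \cite{HTT} gives
\[
\|P_K\I F\|_{X^0_{\rm at}}\le\sup_{\|v\|_{Y^0_{\rm at}}\le1}\Big|\iint F\,\overline{P_Kv}\Big|\ls\|F\|_{S'} .
\]
So Proposition~\ref{nonlinear} holds with $X^s_{\rm at}$ on the left. Our solutions therefore lie in $X^s_{\rm at}$ and are Lipschitz functions of the data in that norm.
\end{remark}

\begin{remark}
Condition \eqref{range} was used only to ensure $s_c>0$ and \eqref{p}. By \cite{BD} and \cite[Theorem 1.1]{KV}, \eqref{strich} holds for all $p>2(n+2)/n$. With this input the same proof covers every pair with $s_{n,k}>0$, including the case $(n,k)=(4,1)$ that was left out of \cite{W}.

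The other pairs outside \eqref{range} with $s_{n,k}\le1$ are $(1,1)$, $(1,2)$, $(2,1)$ and $(3,1)$. For these, the conclusion of Theorem~\ref{main}(ii) follows from Lemma~\ref{bourgain} alone. Let $k'=3$ if $n=1$ and $k'=2$ if $n=2,3$, and choose $p$ as in \eqref{p} for $k'$. Since $\iint|g|^2\le\|g\|_S^2$, H\"older's inequality bounds the $Z$ norm for $k$ by the $Z$ norm for $k'$. Thus Theorem~\ref{weighted}, Corollary~\ref{small} and the arguments of this section hold with $s_c$ replaced by $s_{n,k'}\in(0,1]$.
\end{remark}

\end{document}
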